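\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\title{The joints problem for oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the joints theorem is false for oriented matroids in every dimension $d\geq 4$. While $L$ lines in $\R^d$ form at most $O(L^{d/(d-1)})$ joints, in an oriented matroid of rank $d+1$ they can form $L^{(d-1)/(d-2)-o(1)}$ joints. In dimension four we prove a matching upper bound, so that the correct exponent is $3/2$ instead of $4/3$. We also show that the exponent tends to $1$ as the dimension grows.
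\end{abstract}

\section{Introduction}

Given a set $\mathcal{L}$ of lines in $\R^d$, a point is called a \emph{joint} of $\mathcal{L}$ if it lies on $d$ members of $\mathcal{L}$ that are not contained in a common hyperplane. The \emph{joints theorem} states that $L$ lines in $\R^d$ form $O(L^{d/(d-1)})$ joints, a bound attained by the axis-parallel lines of a grid. For $d=3$, the problem was raised by Chazelle et al.~\cite{chazelle}, who obtained the bound $O(L^{7/4})$. After a series of improvements (see \cite{FS}), it was solved by Guth and Katz \cite{GK} with the polynomial method. Kaplan, Sharir, and Shustin \cite{KSS} and Quilodr\'an \cite{Q} extended the proof to all dimensions.

The statement involves only lines and hyperplanes, but its proof uses polynomials of high degree. To understand why, Guth and Suk \cite{GS} studied joints in matroids. A \emph{line} in a simple matroid is a flat of rank two. A point is a \emph{$d$-joint} of a set of lines if it lies on $d$ of them whose union has rank $d+1$. Guth and Suk proved that $L$ lines form $o(L^2)$ $d$-joints for every $d\geq 3$, and they constructed matroids with $L^{2-\varepsilon}$ $3$-joints. Their construction says nothing about $d\geq 4$. They asked for the maximum number of $d$-joints in this range, and in particular whether it can be as large as $L^{2-\varepsilon}$.

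A matroid forgets a basic feature of real space: the points of a line are ordered, and a hyperplane has two sides. \emph{Oriented matroids} retain this information, and by the theorem of Folkman and Lawrence \cite{FL} they are exactly the combinatorial types of arrangements of pseudospheres. In the plane, this is enough to recover the Szemer\'edi--Trotter theorem \cite{ST}, which fails for general matroids but holds for pseudolines \cite{CEGSW,Sz}. It is natural to ask whether it is also enough to recover the joints theorem.

Let $f_d(L)$ denote the maximum number of $d$-joints formed by at most $L$ lines in a simple orientable matroid. As far as we know, the only previous bounds for $d\geq 4$ were $f_d(L)=\Omega(L^{d/(d-1)})$, from the real grid, and $f_d(L)=o(L^2)$, from \cite{GS}. Our main result answers the question in the negative in all of these dimensions.

\begin{theorem}\label{lower}
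For every fixed $d\geq 5$, we have $f_d(L)=\Omega\left(L^{(d-1)/(d-2)}\right)$. For $d=4$, we have $f_4(L)\geq L^{3/2}\,2^{-O(\sqrt{\log L})}$.
\end{theorem}

Thus, for $d\geq 4$, no argument that uses only the axioms of oriented matroids can prove the joints theorem, even up to a factor $L^{\varepsilon}$ with $\varepsilon>0$ small. The case $d=3$ is not covered by our construction, and it remains open.
\medskip

\noindent {\bf Upper bounds.} In dimension four, the exponent in Theorem~\ref{lower} cannot be improved.

\begin{theorem}\label{upper}
In a simple orientable matroid, any $L\geq 2$ lines form at most $O\left((L\log L)^{3/2}\right)$ $4$-joints.
\end{theorem}

\begin{corollary}
We have $f_4(L)=L^{3/2+o(1)}$.
\end{corollary}

\noindent For $d\geq 4$, every $d$-joint is also a $4$-joint. Hence, for orientable matroids, the answer to the above question of Guth and Suk is no in every dimension $d \geq 4$. In high dimensions we can do much better.

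\begin{theorem}\label{high}
Let $d\geq 8$ and $m=\lfloor \log d\rfloor+1$. Then
$$f_d(L)\leq (2mL)^{m/(m-\log(2m+2))}.$$
In particular, $f_d(L)=O_d\left(L^{1+O(\log\log d/\log d)}\right)$.
\end{theorem}

The idea behind Theorem~\ref{lower} is to gain one dimension for free. We place a $(d-1)$-dimensional grid on a curved hypersurface in $d$-space in such a way that $d$ straight lines pass through each grid point. These lines lie in the tangent hyperplane, so they do not form a joint. However, different points have different tangent hyperplanes, and in an oriented matroid these can be perturbed independently of one another.

In Section~\ref{prelim}, we collect the facts about oriented matroids that we need. The construction is given in Section~\ref{seclower}. In Section~\ref{secupper}, we prove Theorem~\ref{upper} by applying a weighted form of Beck's theorem to the contraction of each line. Theorem~\ref{high} is proved in Section~\ref{sechigh}, using ham-sandwich cuts. The last section contains some remarks and open problems. All logarithms are in base $2$, and $[k]=\{1,\ldots,k\}$.

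\section{Oriented matroids}\label{prelim}

We follow the terminology of \cite{BLSWZ}. Flats of rank three and four are called \emph{planes} and \emph{solids}, respectively, and $X\vee Y$ denotes the smallest flat containing $X\cup Y$. We use the following form of the chirotope axioms; see \cite[Section 3.5]{BLSWZ}.

\begin{definition}\label{chiro}
A \emph{chirotope} of rank $r$ on a finite set $E$ is an alternating map $\chi:E^r\to\{-1,0,1\}$, not identically zero, with the following property. For any $X=(x_1,\ldots,x_{r-1})\in E^{r-1}$ and $Y=(y_0,\ldots,y_r)\in E^{r+1}$, the signs
\begin{equation}\label{signs}
s_i=(-1)^i\chi(X,y_i)\,\chi(Y_i),\qquad 0\leq i\leq r,
\end{equation}
are either all zero or include both $1$ and $-1$. Here $Y_i$ is obtained from $Y$ by deleting $y_i$.
\end{definition}

The $r$-element sets on which $\chi$ does not vanish are the bases of a matroid, and a matroid that arises in this way is \emph{orientable}. For vectors in $\R^r$, the sign of the determinant is a chirotope, because of the Grassmann--Pl\"ucker identity
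\begin{equation}\label{GP}
\sum_{i=0}^r(-1)^i\det(X,y_i)\det(Y_i)=0.
\end{equation}

Minors of orientable matroids are orientable. So are truncations, since a truncation is obtained by contracting a generic lexicographic extension \cite[Section 7.2]{BLSWZ}. Truncating to rank three preserves points and lines, and a simple oriented matroid of rank three is represented by an arrangement of pseudolines \cite{FL}. Therefore, the Szemer\'edi--Trotter theorem for pseudolines takes the following form.

\begin{lemma}[\cite{CEGSW,Sz}]\label{st}
Let $S$ be a set of $n$ points in a simple orientable matroid, and let $k\geq 2$. The number of lines that contain at least $k$ points of $S$ is $O(n^2/k^3+n/k)$.
\end{lemma}

In Section~\ref{sechigh}, we also work with \emph{covectors}. These are the sign vectors $X\in\{-1,0,1\}^E$ that play the role of the sign patterns of linear functionals. We need three standard facts about them \cite[Chapters 3--5]{BLSWZ}.

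\begin{enumerate}
\item The zero set of a nonzero covector is a proper flat.
\item A simple oriented matroid can be reoriented, without changing its underlying matroid, so that it is acyclic. In this case, the points of each line can be ordered so that the restriction of every covector to the line is monotone.
\item Write $X\leq X'$ if $X'$ agrees with $X$ on the support of $X$. In rank $d+1$, the order complex of the nonzero covectors is a $d$-dimensional sphere, on which $X\mapsto -X$ acts as a free involution.
\end{enumerate}

\section{Proof of Theorem \ref{lower}}\label{seclower}

\subsection{Perturbing hyperplanes}

The next lemma is a form of the local perturbation technique of Fukuda and Tamura \cite{FT}; see also \cite[Section 7.3]{BLSWZ}. Since we perturb many hyperplanes at once, we include a proof.

Let $E$ be a finite set of vectors that spans $\R^r$, and let $\mathcal{H}$ be a set of linear hyperplanes. For each $H\in\mathcal{H}$, fix a vector $n_H\notin H$ and a function $h_H:E\cap H\to\R$, and write
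$$e^H=e+h_H(e)\,n_H\qquad\mbox{for } e\in E\cap H.$$
For a tuple $B$ of vectors in $E\cap H$, let $B^H$ be the tuple of the corresponding vectors $e^H$. We say that $h_H$ is \emph{admissible} if, whenever a set $Z\subset E\cap H$ does not span $H$, every linear relation $\sum_{e\in Z}c_e e=0$ implies $\sum_{e\in Z}c_e h_H(e)=0$. In other words, such a relation remains true for the vectors $e^H$.

\begin{lemma}\label{perturb}
Suppose that all functions $h_H$ are admissible. For $B\in E^r$, let
$$\chi(B)=\begin{cases}\sgn\det(B^H)&\mbox{if $B$ spans a hyperplane $H\in\mathcal{H}$,}\\ \sgn\det(B)&\mbox{otherwise.}\end{cases}$$
Then $\chi$ is a chirotope. Moreover, a set of at most $r-1$ vectors is independent in the matroid of $\chi$ if and only if it is linearly independent.
\end{lemma}

\begin{proof}
Clearly, $\chi$ is alternating and agrees with $\sgn\det$ wherever the determinant is nonzero. Call $B$ \emph{new} if $\det(B)=0$ and $\chi(B)\neq 0$. A new tuple spans some $H\in\mathcal{H}$. Any $r-1$ of its vectors are linearly independent, since otherwise they would not span $H$, and their relation would persist in $B^H$. Hence, every new tuple is a linear circuit. This gives the second assertion.

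Fix $X$ and $Y$ as in Definition~\ref{chiro}, and suppose that $s_k\neq 0$ for some $k$. We have to show that both signs occur in (\ref{signs}). If some term of (\ref{GP}) is nonzero, this follows from (\ref{GP}). So we can assume that all terms of (\ref{GP}) vanish. Then at least one of $(X,y_k)$ and $Y_k$ is new. As $\chi(X,y_k)\neq 0$, the vectors of $X$ are linearly independent and span a hyperplane $G$. As $\chi(Y_k)\neq 0$, the span of $Y$ has dimension at least $r-1$.

\medskip

\noindent \emph{Case 1.} Suppose that $Y$ spans $\R^r$. Then $Y$ contains a unique linear circuit $C$, which consists of the vectors $y_i$ with $\det(Y_i)\neq 0$. Since the terms of (\ref{GP}) vanish, we have $C\subset G$. If some $Y_i$ is new, then it is a circuit, so it is equal to $C$ and spans $G$. Consequently, whichever of $(X,y_k)$ and $Y_k$ is new, we have $G\in\mathcal{H}$.

Replace each $e\in E\cap G$ by $e+\varepsilon h_G(e)n_G$, where $\varepsilon>0$ is small, and leave the other vectors unchanged. We claim that for each of the tuples $B=(X,y_i)$ and $B=Y_i$, the sign of the resulting determinant is $\chi(B)$. If $\det(B)\neq 0$, this holds by continuity. If $B$ spans $G$, then the resulting determinant is $\varepsilon\det(B^G)$. The only other possibility is that $B=Y_i$ contains $C$ and does not span $G$. Then $B$ is not new, so $\chi(B)=0$. Furthermore, $C$ does not span $G$, for otherwise it would have $r$ elements and coincide with $B$. By admissibility, the relation on $C$ persists, and the resulting determinant is zero. This proves the claim. Applying (\ref{GP}) to the perturbed vectors, we see that both signs occur.

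\medskip

\noindent \emph{Case 2.} Suppose that $Y$ spans a hyperplane $H$. Then $Y_k$ is new and $H\in\mathcal{H}$. Let $w_i=(-1)^i\det(Y_i^H)$. We have $\sgn w_i=(-1)^i\chi(Y_i)$ for every $i$; if $Y_i$ does not span $H$, then both sides are zero by admissibility. By Cramer's rule, $\sum_i w_iy_i^H=0$. Projecting to $H$ along $n_H$, we obtain $\sum_i w_iy_i=0$, and hence
$$\sum_i w_i\det(X,y_i)=0.$$
If this sum has a nonzero term, then it has terms of both signs, and we are done.

Otherwise, the set $Z=\{y_i:w_i\neq 0\}$ is contained in $G\cap H$. As $w_k\neq 0$, the tuple $(X,y_k)$ is new, so $G\in\mathcal{H}$. We now have $\sum_{i: w_i\neq 0}w_iy_i^G=0$. Indeed, for $G=H$ this was shown above, and for $G\neq H$ it follows from admissibility, since $Z$ does not span $G$. Therefore,
$$\sum_{i:\,w_i\neq 0}w_i\det(X^G,y_i^G)=0.$$
The $i$-th term of this sum has sign $s_i$, and the $k$-th term is nonzero. Thus, both signs occur.
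\end{proof}

\subsection{A grid on a curved variety}

It is known that curved hypersurfaces can carry many point-line incidences; see Solomon and Zhang \cite{SZ} for quadrics in $\R^4$. For Lemma~\ref{perturb}, we need more: the lines through a point should have no accidental dependencies. We achieve this with a grid built from geometric progressions.

Fix $d\geq 4$, and let $q=2d$. Let $\Gamma=\Z^d/\Z(1,\ldots,1)$, and let $e_1,\ldots,e_d\in\Gamma$ be the images of the unit vectors. For $p\in\Gamma$, we call $p+\Z e_i$ the \emph{grid line} through $p$ in direction $i$. The union of the $d$ grid lines through $p$ is the \emph{star} $S(p)$. Any two of these grid lines meet only at $p$.

Every $p\in\Gamma$ has a unique representative $(n_1,\ldots,n_d)$ with $n_d=0$, and we define
$$\Phi(p)=\left(q^{\,n_i+n_j}\right)_{1\leq i<j\leq d}\in\R^{\binom{d}{2}}.$$
Using another representative would multiply this vector by a positive scalar. Let $u_i(p)$ be obtained from $\Phi(p)$ by keeping the coordinates whose index pair contains $i$, and setting all others to zero. Then
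\begin{equation}\label{euler}
u_1(p)+\cdots+u_d(p)=2\Phi(p),
\end{equation}
and for every $m\in\Z$,
\begin{equation}\label{straight}
\Phi(p+me_i)\ \mbox{ is a positive multiple of }\ \Phi(p)+(q^m-1)u_i(p).
\end{equation}
In particular, the image of a grid line spans a two-dimensional subspace. Let $T(p)$ be the span of $u_1(p),\ldots,u_d(p)$.

\begin{lemma}\label{grid}
The following hold for all $p,p'\in\Gamma$.
\begin{enumerate}
\item[(i)] The vectors $u_1(p),\ldots,u_d(p)$ are linearly independent. If $p\neq p'$, then so are $\Phi(p)$ and $\Phi(p')$.
\item[(ii)] We have $\Phi(p')\in T(p)$ if and only if $p'\in S(p)$.
\item[(iii)] Let $m_1,\ldots,m_d$ be nonzero integers such that $\Phi(p+m_1e_1),\ldots,\Phi(p+m_de_d)$ are linearly dependent. Then $d=4$, and $m_j=-m_1$ for some $j\in\{2,3,4\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After dividing each coordinate by the corresponding coordinate of $\Phi(p)$, we can assume that $p=0$. Write $\Phi=\Phi(0)$ and $u_i=u_i(0)$. Then $\sum_i c_iu_i=(c_i+c_j)_{i<j}$.

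\medskip

(i) As $d\geq 3$, the pairwise sums of $d$ numbers can all be equal only if the numbers themselves are equal. Applied to the coefficients $c_i$ and to the coordinates of $p'$, this gives both statements.

\medskip

(ii) One direction follows from (\ref{euler}) and (\ref{straight}). For the other, let $z_i=q^{n_i}$, where $(n_1,\ldots,n_d)$ represents $p'$, and suppose that $z_iz_j=c_i+c_j$ for all $i<j$. For any four distinct indices $i,j,k,l$, we have
$$(z_i-z_j)(z_k-z_l)=(c_i+c_k)-(c_i+c_l)-(c_j+c_k)+(c_j+c_l)=0.$$
If all $z_i$ are equal, then $p'=0$. Otherwise, say $z_1\neq z_2$. Then $z_3=\cdots=z_d$ and $(z_1-z_3)(z_2-z_4)=0$. Hence, all but one of the numbers $z_i$ are equal, which means that $p'\in S(0)$.

\medskip

(iii) By (\ref{straight}), there are coefficients $c_i$, not all zero, such that $\sum_i c_i\left(\Phi+(q^{m_i}-1)u_i\right)=0$. By (\ref{euler}) and (i), each of the numbers $c_i(q^{m_i}-1)$ is equal to $-\frac12\sum_jc_j$, and this common value is not zero. Setting $g(m)=1/(q^m-1)$, we obtain
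$$g(m_1)+\cdots+g(m_d)=-2.$$
Notice that $g(-m)=-1-g(m)$. So if exactly $k$ of the $m_i$ are negative, then
$$\sum_{i:\,m_i>0}g(m_i)-\sum_{i:\,m_i<0}g(|m_i|)=k-2.$$
For $m\geq 1$, we have $0<g(m)<1/d$. Thus, the left-hand side has absolute value less than $1$, which forces $k=2$, and the two sums are equal. Cancel the terms that appear in both sums. If any term remained, then the largest one would outweigh the whole of the other sum, because $g(m)>d\,g(m+1)$ for $m\geq 1$. Therefore, the positive $m_i$ and the absolute values of the negative $m_i$ form the same multiset. It follows that $d=2k=4$ and $m_j=-m_1$ for some $j$.
\end{proof}

For $d=4$, we avoid the exception in (iii) by means of Behrend's construction \cite{Be}, which was also used by Guth and Suk \cite{GS}.

\begin{lemma}\label{behrend}
For every $N \geq 2$, there is a set $A\subset[N]$ of size $N2^{-O(\sqrt{\log N})}$ that contains no solution of $2x+z=3y$ with $x\neq z$.
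\end{lemma}

\begin{proof}
We can assume that $N$ is large. Let $k=\lceil\sqrt{\log N}\,\rceil$ and $b=\lfloor N^{1/k}/3\rfloor$. Consider the $b^k$ integers with $k$ digits in base $3b$, all of which are in $\{0,\ldots,b-1\}$. The digit vectors of at least $b^k/(kb^2)$ of them lie on a common sphere. No carries occur in $2x+z$ or $3y$, so a solution with $x\neq z$ would give three distinct collinear points on this sphere. Shifting these integers by $1$, we obtain $A$.
\end{proof}

\begin{lemma}\label{choose}
For every $N \geq 2$, there is a set $P\subset\Gamma$ with the following properties.
\begin{enumerate}
\item[(i)] We have $|P|=N^{d-1}$ if $d\geq 5$, and $|P|\geq N^32^{-O(\sqrt{\log N})}$ if $d=4$.
\item[(ii)] At most $2dN^{d-2}$ grid lines meet $P$, and each of them contains at most $N$ points of $P$.
\item[(iii)] If $p\in P$ and $p_i\in P\cap(p+\Z e_i)\setminus\{p\}$ for $i\in[d]$, then $\Phi(p_1),\ldots,\Phi(p_d)$ are linearly independent.
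\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_0\subset\Gamma$ be the image of $[N]^{d-1}\times\{0\}$. It meets $N^{d-2}$ grid lines in each direction $i<d$. Since $e_d=-(e_1+\cdots+e_{d-1})$, it meets at most $(d-1)N^{d-2}$ grid lines in direction $d$. Hence, every subset of $P_0$ satisfies (ii). For $d\geq 5$, we take $P=P_0$ and apply Lemma~\ref{grid}(iii).

Let $d=4$, and let $A$ be the set from Lemma~\ref{behrend}. The function $\lambda=3n_1-n_2-n_3-n_4$ is well defined on $\Gamma$, and it maps $P_0$ into $[-2N,3N]$. By averaging, there is an integer $\tau\in[-3N,3N]$ such that
$$P=\{p\in P_0:\lambda(p)-\tau\in A\}$$
has at least $N^3|A|/(7N)$ elements. If (iii) failed, then, by Lemma~\ref{grid}(iii), $P$ would contain $p$, $p+me_1$, and $p-me_j$ for some $m\neq 0$ and $j\neq 1$. With $x=\lambda(p)-\tau$, the numbers $x$, $z=x+3m$, and $y=x+m$ would belong to $A$ and satisfy $2x+z=3y$, a contradiction.
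\end{proof}

\subsection{Turning the grid points into joints}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $L$ be large, let $N=\lfloor(L/(2d))^{1/(d-2)}\rfloor$, and let $P$ be the set from Lemma~\ref{choose}. At most $L$ grid lines meet $P$. Call $p\in P$ \emph{full} if each of the $d$ grid lines through $p$ contains another point of $P$. All but at most $L$ points of $P$ are full.

Choose a generic linear map $\pi:\R^{\binom d2}\to\R^{d+1}$, so that every linearly independent subset of $\Phi(P)$ of size at most $d+1$ remains independent. Set $v_p=\pi(\Phi(p))$ and $E=\{v_p:p\in P\}$. By Lemma~\ref{grid}(i), any two of these vectors are independent.

Let $p$ be full. By Lemma~\ref{choose}(iii), the image of $S(p)\cap P$ under $\Phi$ contains a basis of $T(p)$. Hence, $\pi$ is injective on $T(p)$, and $H_p=\pi(T(p))$ is a hyperplane. By Lemma~\ref{grid}(ii) and the choice of $\pi$, we have
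\begin{equation}\label{onlystar}
E\cap H_p=\{v_{p'}:p'\in S(p)\cap P\}.
\end{equation}
As $|S(p)\cap P|\leq dN<|P|$, the set $E$ spans $\R^{d+1}$.

Distinct full points $p$ and $p'$ have distinct hyperplanes. Indeed, if $H_p=H_{p'}$, then $p'=p+m'e_i$ for some $i$ and $m'\neq 0$. Take a point $p+me_j\in P$ with $j\neq i$ and $m\neq 0$. By (\ref{onlystar}), it lies in $S(p')$, so $me_j-m'e_i$ is a multiple of some $e_k$. But this vector has two nonzero coordinates and at least two zero coordinates, so no $d-1$ of its coordinates are equal, a contradiction.

Let $\mathcal{H}$ consist of the hyperplanes $H_p$ of the full points. Fix a full point $p$, write $H=H_p$ and $\bar u_i=\pi(u_i(p))$, and choose any $n_H\notin H$. By (\ref{straight}) and (\ref{onlystar}), every vector $e\in E\cap H$ other than $v_p$ comes from a unique grid line through $p$, in direction $i$ say, and it can be written uniquely as
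$$e=\alpha_ev_p+\beta_e\bar u_i,\qquad \beta_e\neq 0.$$
Define $h_H(e)=\beta_e$ if $i=d$, and $h_H(e)=0$ if $i<d$. Also, let $h_H(v_p)=0$.

We check that $h_H$ is admissible. Consider a relation $\sum_{e\in Z}c_ee=0$ with $Z\subset E\cap H$. Collecting terms, we obtain
$$av_p+b_1\bar u_1+\cdots+b_d\bar u_d=0,$$
where $b_i$ is the sum of $c_e\beta_e$ over the vectors $e\in Z\setminus\{v_p\}$ that come from direction $i$. In particular, $b_d=\sum_{e\in Z}c_eh_H(e)$. The vectors $\bar u_i$ are independent and their sum is $2v_p$, so $b_1=\cdots=b_d$. If $b_d\neq 0$, then $Z\setminus\{v_p\}$ contains a vector from each of the $d$ directions. By Lemma~\ref{choose}(iii), these $d$ vectors are independent, so $Z$ spans $H$. Thus, $h_H$ is admissible.

Let $M$ be the orientable matroid of rank $d+1$ given by Lemma~\ref{perturb}. It has the same independent sets of size at most three as the vector configuration $E$. Therefore, $M$ is simple, and for each grid line with at least two points in $P$, the corresponding vectors span a line of $M$. Let $\mathcal{L}$ be the set of these at most $L$ lines.

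Finally, let $p$ be full and $H=H_p$. Let $B$ consist of $v_p$ and one further vector from each of the $d$ grid lines through $p$. Then $B$ spans $H$. The span of $B^H$ contains $v_p$, $\bar u_1,\ldots,\bar u_{d-1}$, and $\bar u_d+n_H$. Since $\bar u_d=2v_p-\bar u_1-\cdots-\bar u_{d-1}$, this span is $\R^{d+1}$. Hence, $B$ is a basis of $M$, and $v_p$ is a $d$-joint of $\mathcal{L}$. We conclude that $f_d(L)\geq|P|-L$, and the theorem follows from Lemma~\ref{choose}(i).
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{secupper}

The plan is to count paths formed by three lines, in which the middle line meets the other two. If a typical line carries $D$ joints, then there are about $LD^2$ such paths. We will find many paths that are almost determined by their first and last lines, which shows that $D^2$ cannot be much larger than $L$.

\subsection{A weighted form of Beck's theorem}

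Beck \cite{Beck} proved that a set of $n$ points in the plane either has $\Omega(n)$ points on a line or spans $\Omega(n^2)$ lines. We adapt the usual deduction of this result from the Szemer\'edi--Trotter theorem to points with multiplicities.

\begin{lemma}\label{beck}
There is an absolute constant $C\geq 8$ with the following property. Let $T_1,\ldots,T_k$ be triples of non-collinear points in a simple orientable matroid, and let $y_i\in T_i$ for each $i$. Suppose that no point is equal to $y_i$ for more than $w$ indices $i$.

Then there are a set $I\subset[k]$ and at least $k^2/C-k$ pairs $(j,i)\in[k]\times I$, $j\neq i$, for which some point $z\in T_j\setminus\{y_i\}$ has the property that the line $z\vee y_i$ contains $y_h$ for at most $Cw$ indices $h\in I$.
\end{lemma}

\begin{proof}
The \emph{weight} of a flat is the number of indices $i$ such that the flat contains $y_i$. We can assume that $w$ is the maximum weight of a point, so $1\leq w\leq k$.

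\medskip

\noindent \emph{Case 1.} Suppose that some line $\ell$ has weight at least $k/C$. Let $I=\{i:y_i\in\ell\}$. Every triple $T_j$ contains a point $z\notin\ell$. For $i\in I$, the line $z\vee y_i$ meets $\ell$ only at $y_i$, so it contains $y_h$ for at most $w$ indices $h\in I$. Thus, all pairs $(j,i)\in[k]\times I$ with $j\neq i$ have the required property.

\medskip

\noindent \emph{Case 2.} Suppose that every line, and hence every point, has weight less than $k/C$. We take $I=[k]$ and $z=y_j$. There are at most $k^2/C$ pairs $(j,i)$ with $y_j=y_i$.

Form a random set $S$ by selecting each point independently, with probability equal to its weight divided by $w$. Then $\mathbb{E}|S|=k/w$ and $\mathbb{E}|S|^2\leq 2(k/w)^2$. Let $s\geq 8w$, and consider a line of weight at least $s$. The number of its points in $S$ has mean at least $s/w\geq 8$, and its variance does not exceed its mean. By Chebyshev's inequality, this number is at least $s/(2w)$ with probability at least $1/2$. Applying Lemma~\ref{st} to $S$ and taking expectations, we find that the number of lines of weight at least $s$ is at most
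$$C_1\left(\frac{k^2w}{s^3}+\frac ks\right),$$
where $C_1$ is an absolute constant. A line of weight less than $2s$ accounts for at most $4s^2$ pairs. Summing over the values $s=2^\nu Cw<k/C$ with $\nu\geq 0$, we see that the number of pairs $(j,i)$ for which $y_j\neq y_i$ and $y_j\vee y_i$ has weight greater than $Cw$ is at most
$$4C_1\sum_s\left(\frac{k^2w}{s}+ks\right)\leq\frac{16C_1k^2}{C}.$$
If $C\geq 32C_1+2$, then at least $k^2/2$ pairs remain, and each of them has the required property.
\end{proof}

\subsection{Counting paths}

\begin{proof}[Proof of Theorem \ref{upper}]
Suppose that $L$ lines in a simple orientable matroid $M$ form $J$ $4$-joints, which we simply call joints. Two lines share at most one point, so $J\leq L^2$. We can assume that $J\geq L$. Set $D=\lceil J/L\rceil$ and $\Lambda=1+\log D$, and note that $DL\leq 2J$ and $\Lambda=O(\log L)$.

At each joint, fix four lines through it whose union has rank five. For every line, divide the joints at which it was fixed into as few groups of size at most $D$ as possible. We call these groups \emph{blocks}, and we write $\ell(a)$ for the line that gave rise to the block $a$. Every joint belongs to four blocks, and there are at most $L+4J/D\leq 5L$ blocks.

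For a block $a$ and a plane $\Pi\supset\ell(a)$, let $\mu(a,\Pi)$ be the number of joints in $a$ at which one of the three other fixed lines lies in $\Pi$. Then
\begin{equation}\label{total}
\sum_{\Pi}\mu(a,\Pi)=3|a|\leq 3D.
\end{equation}
For a joint $p$, let $\mu(p)$ be the minimum of $\mu(a,\ell(a)\vee\ell(b))$ over all ordered pairs $(a,b)$ of distinct blocks containing $p$. Fix a pair $(a(p),b(p))$ attaining this minimum. We call $a(p)$ the \emph{home} of $p$, and we set $y_p=\ell(a(p))\vee\ell(b(p))$.

Since $1\leq\mu(p)\leq D$, there are a number $u$ and a set $\mathcal{J}'$ of $J'\geq J/\Lambda$ joints such that $u\leq\mu(p)<2u$ for all $p\in\mathcal{J}'$. Let $C$ be the constant from Lemma~\ref{beck}. We can assume that $J'\geq 10CL$, since otherwise $J=O(L\log L)$.

For each block $a$, let $K_a$ be the set of joints in $\mathcal{J}'$ whose home is $a$, and let $k_a=|K_a|$. Consider the simplification of the contraction $M/\ell(a)$. Its points correspond to the planes of $M$ containing $\ell(a)$, and its lines correspond to the solids containing $\ell(a)$. The three other lines fixed at a joint $p\in K_a$ give three non-collinear points in this matroid, one of which is $y_p$. As $\mu(a,y_p)=\mu(p)<2u$, no plane is equal to $y_p$ for more than $2u$ joints $p\in K_a$. Apply Lemma~\ref{beck} with $w=2u$, and let $I_a\subset K_a$ be the resulting set.

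A \emph{path} is a triple $(c,x,p)$, where $x$ and $p$ are distinct joints in $\mathcal{J}'$ with the same home $a$, and $c\neq a$ is a block containing $x$, such that the following hold.
\begin{enumerate}
\item We have $p\in I_a$, and the planes $\ell(a)\vee\ell(c)$ and $y_p$ are distinct.
\item The solid spanned by these two planes contains $y_{p'}$ for at most $2Cu$ joints $p'\in I_a$.
\end{enumerate}
The \emph{ends} of this path are the ordered pair of blocks $(c,b(p))$. The line $\ell(a)$ meets $\ell(c)$ at $x$ and $\ell(b(p))$ at $p\neq x$, so the solid in the second condition is equal to $\ell(c)\vee\ell(b(p))$. By Lemma~\ref{beck} and the Cauchy--Schwarz inequality, the number of paths is at least
\begin{equation}\label{manypaths}
\sum_a\left(\frac{k_a^2}{C}-k_a\right)\geq\frac{J'^2}{5CL}-J'\geq\frac{J'^2}{10CL}.
\end{equation}

Let $t=\lceil 360C^2DL/J'\rceil$, so that $t=O(\Lambda)$. A pair of blocks is \emph{crowded} if it forms the ends of more than $t$ paths. A plane $\Pi\supset\ell(c)$ is \emph{heavy} for the block $c$ if $\mu(c,\Pi)\geq u$. By (\ref{total}), each block has at most $3D/u$ heavy planes.

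We claim that if $(c,b)$ is crowded, then the solid $\ell(c)\vee\ell(b)$ contains more than $t$ planes that are heavy for $c$. A path $(c,x,p)$ with ends $(c,b)$ is determined by $p$, because $x$ is the unique common point of $\ell(c)$ and $\ell(a(p))$. The plane $\ell(c)\vee\ell(a(p))$ lies in the solid, and it is heavy for $c$, since $c$ and $a(p)$ both contain the joint $x\in\mathcal{J}'$. This plane does not contain $\ell(b)$, so it meets $\ell(b)$ only at $p$. Hence, different paths give different planes, and the claim follows.

Next, we bound the number of paths $(c,x,p)$ with crowded ends. There are at most $3J'$ choices for $x$ and $c$, and these determine the home $a=a(x)$ and the plane $\Pi=\ell(c)\vee\ell(a)$. By the claim, the solid of the path contains $\Pi$ and at least $t$ other planes that are heavy for $c$. Each of these planes spans the solid together with $\Pi$. Therefore, there are at most $3D/(ut)$ choices for the solid. Once the solid is chosen, the second condition in the definition of a path leaves at most $2Cu$ choices for $p$. Altogether, the number of paths with crowded ends is at most
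$$3J'\cdot\frac{3D}{ut}\cdot 2Cu=\frac{18CJ'D}{t}\leq\frac{J'^2}{20CL}.$$

The number of remaining paths is at most $t(5L)^2$. Comparing with (\ref{manypaths}), we obtain
$$\frac{J'^2}{20CL}\leq 25tL^2.$$
Thus, $J'=O(\Lambda^{1/2}L^{3/2})$ and $J\leq\Lambda J'=O\left((L\log L)^{3/2}\right)$.
\end{proof}

\section{Proof of Theorem \ref{high}}\label{sechigh}

We partition the joints by repeated ham-sandwich cuts, an idea that goes back to Willard's work on range searching \cite{W}. The usual proof of the ham-sandwich theorem carries over to oriented matroids.

\begin{lemma}\label{ham}
Let $A_1,\ldots,A_d$ be sets of elements of an oriented matroid of rank $d+1$. Then there is a nonzero covector $X$ that takes each of the values $1$ and $-1$ on at most half of the elements of each $A_i$.
\end{lemma}

\begin{proof}
Map each nonzero covector $X$ to $\left(\sum_{e\in A_i}X_e\right)_{i\in[d]}\in\R^d$, and extend this map linearly to the order complex. The result is an odd map defined on a $d$-sphere with a free involution. By the Borsuk--Ulam theorem (see \cite[Chapter 5]{Mat}), it has a zero. So there are a chain $X^1<\cdots<X^s$ of nonzero covectors and a convex combination $g$ of its members such that $\sum_{e\in A_i}g_e=0$ for all $i$. All entries of $g$ lie in $[-1,1]$, so each of the values $1$ and $-1$ is attained on at most half of $A_i$. Since $g$ agrees with $X^1$ on the support of $X^1$, we can take $X=X^1$.
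\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
Truncation to rank $d+1$ preserves lines and $d$-joints. Hence, we can work in an acyclic oriented matroid of rank $d+1$. At each $d$-joint, fix $d$ lines through it whose union has full rank. For a set $Q$ of $d$-joints, let $\mathcal{L}(Q)$ be the set of lines fixed at the members of $Q$. Let $\beta=m/\log(2m+2)$, and note that $\beta>1$, as $m\geq 4$. We prove by induction on $|Q|$ that every nonempty set $Q$ satisfies
\begin{equation}\label{growth}
|Q|\geq\rho(Q)^\beta,\qquad\mbox{where }\ \rho(Q)=\frac{|Q|}{2m|\mathcal{L}(Q)|}.
\end{equation}
This is clear if $\rho(Q)\leq 1$, so suppose that $\rho(Q)>1$.

Starting with the single part $Q$, we perform $m$ steps. At the beginning of each step, we have at most $2^{m-1}\leq d$ parts. We use Lemma~\ref{ham} to find one covector that bisects all of them. We then discard the joints at which this covector vanishes, and split each part according to the sign. At the end, we have at most $2^m$ nonempty parts $Q_i$, each of size at most $|Q|/2^m$.

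The zero set of a nonzero covector is a proper flat $F$. At every joint in $F$, one of the fixed lines is not contained in $F$, and such a line meets $F$ in only one point. Therefore, at most $|\mathcal{L}(Q)|$ joints are discarded in each step, and
$$\sum_i|Q_i|\geq|Q|-m|\mathcal{L}(Q)|\geq|Q|/2.$$
Each of the $m$ covectors is monotone along every line, so a line meets at most $m+1$ of the parts. It follows that
$$\sum_i|\mathcal{L}(Q_i)|\leq(m+1)|\mathcal{L}(Q)|.$$
Consequently, some part satisfies $\rho(Q_i)\geq\rho(Q)/(2m+2)$. Applying the induction hypothesis to this part, we get
$$|Q|\geq 2^m|Q_i|\geq 2^m\left(\frac{\rho(Q)}{2m+2}\right)^\beta=\rho(Q)^\beta,$$
which proves (\ref{growth}).

If $L$ lines form $J\geq 1$ $d$-joints, then (\ref{growth}) gives $J\geq(J/(2mL))^\beta$. Hence, $J\leq(2mL)^{\beta/(\beta-1)}$, and $\beta/(\beta-1)=m/(m-\log(2m+2))$.
\end{proof}

\section{Concluding remarks}

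The most interesting remaining question is whether $f_3(L)=O(L^{3/2})$. Our construction breaks down for $d=3$, since the subspace $T(p)$ is then the whole space. A different surface would not help, because every triply ruled surface in $\R^3$ is a plane.

For $d\geq 5$, there is a gap between our bounds. Writing $\alpha_d=\limsup_{L\to\infty}\log f_d(L)/\log L$, we have shown that $\alpha_4=3/2$ and
$$1+\frac{1}{d-2}\leq\alpha_d\leq\min\left\{\frac32,\ 1+O\left(\frac{\log\log d}{\log d}\right)\right\}.$$
The lower bound is the best that Lemma~\ref{perturb} can give. The perturbation raises the rank of any set by at most one, so the $d$-joints that it produces are $(d-1)$-joints of a real configuration. After a generic projection, the joints theorem in $\R^{d-1}$ bounds their number by $O(L^{(d-1)/(d-2)})$. An improvement along these lines would require perturbing flats of higher codimension.

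Finally, the proof of Theorem~\ref{upper} uses orientability only through Lemma~\ref{st}. The same bound therefore holds in any class of matroids that is closed under contraction and simplification and satisfies the Szemer\'edi--Trotter bound.

\end{document}
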